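\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KMS}{\operatorname{KMS}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduction of positivity for KMS states]{Reduction of positivity for KMS states of product systems over Artin monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The traces that extend to KMS states on the Nica-Toeplitz algebra of a product system are described by an infinite system of inequalities. Gazdag, Laca and Larsen asked whether, for every Artin monoid, the inequalities arising from the generators imply all the others. We prove that this happens if and only if the monoid is of type FC, and that in every other case there is a counterexample with finite-dimensional coefficient algebra. We also replace their sufficient conditions for general Noetherian right LCM monoids by a strictly weaker condition that is both necessary and sufficient. Finally, we show that the generators suffice for every finitely generated Artin monoid under a growth condition on the Coxeter group. From this we obtain an exact criterion, in terms of generators, for the existence of KMS states on the semigroup $C^*$-algebra of an arbitrary Artin monoid.
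\end{abstract}

\maketitle

\section{Introduction}

Equilibrium states of quasi-free dynamics on Pimsner's Toeplitz algebras \cite{Pi97} are governed by traces on the coefficient algebra that satisfy one subinvariance inequality \cite{LN04}. For Nica-Toeplitz algebras of product systems \cite{F02} the single inequality becomes a system. This was shown by Afsar, Larsen and Neshveyev for quasi-lattice orders \cite{ALN18}, and by Gazdag, Laca and Larsen for right LCM monoids \cite{GLL}.

We recall the system, leaving the definitions to Sections~\ref{sec:background} and~\ref{sec:prodsyst}. Let $X$ be a compactly aligned product system over a cancellative right LCM monoid $P$, with $X_e=A$. Give $\NT(X)$ the dynamics determined by a homomorphism $N:P\to(0,\infty)$, and let $\beta\in\R$. A tracial state $\tau$ of $A$ extends to a $\KMS_\beta$-state exactly when
\begin{equation}\label{eq:full}
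\sum_{K\subset J}(-1)^{|K|}N(\vee K)^{-\beta}\Tr_\tau^{\vee K}(a)\geq0
\qquad\text{for all finite }J\subset P\text{ and }a\in A_+.
\end{equation}
Here $\Tr^p_\tau$ is the trace induced through $X_p$, the term with $K=\emptyset$ is $\tau(a)$, and terms with $\vee K=\infty$ are zero. Finiteness of the induced traces is part of the condition. When $P$ is generated by its set $P_a$ of atoms, one would like to check only that
\begin{equation}\label{eq:atomic}
\sum_{K\subset J}(-1)^{|K|}N(\vee K)^{-\beta}\Tr_\tau^{\vee K}(a)\geq0
\qquad\text{for all finite }J\subset P_a\text{ and }a\in A_+.
\end{equation}
We say that \emph{reduction of positivity to atoms} holds for $P$ if \eqref{eq:atomic} implies \eqref{eq:full} for all $X$, $N$, $\beta$ and $\tau$.

Reduction was proved for right-angled Artin monoids in \cite[Theorem 9.1]{ALN18}, where the problem was posed for other monoids. The main theorem of \cite{GLL}, Theorem 4.8, gives reduction whenever certain binary trees, adapted from work of B.~Li on dilations \cite{BL18}, are finite. It applies to Artin monoids of finite type. A second sufficient condition is that a certain collection $\A_{P_a}$ of subsets of $P$ be an algebra \cite[Theorem 7.1]{GLL}; this passes to free and direct products of Artin monoids. Whether reduction holds for all Artin monoids was left open in \cite{GLL}.

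We settle this question. Our main result, Theorem~\ref{thm:FC}, is that reduction holds for an Artin monoid if and only if it is of \emph{type FC}, that is, every finite set of generators with no infinite Coxeter exponent generates a finite Coxeter group. For Artin monoids both sufficient conditions of \cite{GLL} are therefore necessary. Type FC covers all the cases above and many new ones, the smallest being $\langle a,b,c\mid aba=bab,\ bcb=cbc\rangle^+$. Outside type FC, reduction fails already for a product system with finite-dimensional fibres over some $\C^d$, at positive inverse temperature.

For general Noetherian right LCM monoids neither condition of \cite{GLL} is necessary. Theorem~\ref{thm:general} gives the exact condition, which is an approximate version of the algebra condition, and Example~\ref{ex:strict} shows that the two differ.

The negative answer leaves room for reduction in particular systems. Theorem~\ref{thm:growth} shows that \eqref{eq:atomic} implies \eqref{eq:full} over any finitely generated Artin monoid when the induced traces are summable over the Coxeter group. For semigroup $C^*$-algebras with $N(s)^\beta\neq1$ for all generators $s$, we show that this summability follows from \eqref{eq:atomic} in the cases where it is needed. The outcome is Theorem~\ref{thm:scalar}: for \emph{every} Artin monoid $P$, and every $N$ with $N(s)\ne1$ on the generators, \eqref{eq:atomic} decides the existence of a $\KMS_\beta$-state on $C^*(P)$ at each $\beta\neq0$.

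Some of the combinatorics has close precedents. Type FC is characterised by the $3$-Ore condition in Dehornoy's work \cite[Section 7]{Deh17}, and by closure of the smallest Garside family under left divisors in work of Jug\'e, see \cite[Section 2.2]{AGJM}. Lemma~\ref{lem:support} and Proposition~\ref{prop:FCfinite} are variations on those results. Abbes, Gou\"ezel, Jug\'e and Mairesse \cite{AGJM} classified the multiplicative probability measures on the boundary of an irreducible Artin monoid. Lemma~\ref{lem:irreducible} and the description of the temperature space in Corollary~\ref{cor:gaps} can also be approached through their classification, although our proofs do not use it. What is new in Section~\ref{sec:gaps} is that the inequalities for the generators suffice.

The paper is organised as follows. Section~\ref{sec:background} collects facts about monoids. In Section~\ref{sec:prodsyst} we express the inequalities in terms of measures and construct product systems from actions of $P$ on sets. Section~\ref{sec:general} treats general Noetherian right LCM monoids. Section~\ref{sec:artin} contains the classification for Artin monoids and an application to $*$-regular dilations. The growth condition is in Section~\ref{sec:growth}, and semigroup $C^*$-algebras and KMS-gaps are in Section~\ref{sec:gaps}.

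\section{Background}\label{sec:background}

\subsection{Right LCM monoids}
All monoids are countable and have no invertible element other than $e$ (but see Remark~\ref{rem:units}). We write $p\le q$ if $q\in pP$. A \emph{right LCM monoid} is a left cancellative monoid in which each $pP\cap qP$ is either empty or of the form $(p\vee q)P$. In the first case we put $p\vee q=\infty$, and we set $\infty P=\emptyset$ and $\vee\emptyset=e$. Throughout, $P$ is a right LCM monoid that is \emph{Noetherian}: there is no infinite descending chain for proper left divisibility or for proper right divisibility. Every element is then a product of atoms \cite[Corollary II.2.59]{Garside-book}.

Define $\partial_pq\in P\cup\{\infty\}$ by $p\vee q=p\,\partial_pq$, and put $\partial_p\infty=\infty$. Left cancellation gives
\begin{equation}\label{eq:partial}
\partial_{pr}q=\partial_r(\partial_pq),\qquad
\partial_p(qr)=(\partial_pq)\,(\partial_{\partial_qp}\,r),
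\end{equation}
where a product with an infinite or undefined factor is read as $\infty$. A subset $F\subset P$ is \emph{hereditary} if it contains all left divisors of its elements. It is \emph{$\vee$-closed} if $p\vee q\in F\cup\{\infty\}$ for all $p,q\in F$.

\subsection{Artin monoids}
Let $(m_{st})_{s,t\in S}$ be a Coxeter matrix. Its Artin monoid $P$ has generators $S$ and relations $\langle st\rangle^{m_{st}}=\langle ts\rangle^{m_{st}}$ for $s\neq t$ with $m_{st}<\infty$, where $\langle st\rangle^m=sts\cdots$ has $m$ letters. It is a cancellative Noetherian right LCM monoid with $P_a=S$ \cite{BS72}. The length $\ell(p)$, and the set $\supp p$ of letters in a word for $p$, do not depend on the word. Reversing words gives an anti-automorphism of $P$. Generators $s,t$ are \emph{adjacent} if $m_{st}\geq3$, and connectedness of subsets of $S$ refers to this relation.

We identify the Coxeter group $W$ with the set of elements of $P$ represented by reduced words. \emph{All products are taken in $P$.} For $I\subset S$, let $P_I$ be the submonoid generated by $I$ and let $W_I=W\cap P_I$. Call $I$ \emph{spherical} if $W_I$ is finite. Then $P$ is of \emph{finite type} if $S$ is spherical, and in that case any two elements of $P$ have an upper bound. It is of \emph{type FC} if every finite $I$ with $m_{st}<\infty$ for all $s,t\in I$ is spherical. For $w\in W$ put $R(w)=\{s\in S: ws\notin W\}$. This is the right descent set of $w$, and it is nonempty if $w\neq e$.

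We use the following standard facts. For (A1)--(A3) see \cite{BS72}, \cite[Section 2]{Mic99} and \cite[Chapter IX]{Garside-book}; for (A4) see \cite[Section 2.4]{BB}.
\begin{enumerate}
\item[(A1)] For $s\neq t$ we have $s\vee t=\langle st\rangle^{m_{st}}$, which is $\infty$ if $m_{st}=\infty$. Each $P_I$ is the Artin monoid on $I$, and is hereditary and $\vee$-closed in $P$. Hence $\supp(x\vee y)=\supp x\cup\supp y$ when $x\vee y<\infty$.
\item[(A2)] A finite set $I\subset S$ has an upper bound if and only if it is spherical. Then $\Delta_I:=\vee I$ is the longest element of $W_I$, and $W_I$ is the set of its left divisors.
\item[(A3)] The set $W$ is closed under left divisors, right divisors and reversal. Each $x\in P$ has a largest left divisor $\alpha(x)$ in $W$, and $\alpha(xy)=\alpha(x\alpha(y))$. In particular $W$ is $\vee$-closed.
\item[(A4)] Multiplication is a bijection from $\{u\in W: R(u)\cap I=\emptyset\}\times W_I$ onto $W$. If $I$ is spherical, then $R(u\Delta_I)\supset I$ for every such $u$.
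\end{enumerate}

\subsection{Cells and measures}
Let $\Bc_P$ be the algebra of subsets of $P$ generated by the sets $pP$. For a finite set or list $J$ in $P\cup\{\infty\}$ put $\Omega_J=P\setminus\bigcup_{q\in J}qP$. Every member of $\Bc_P$ is a finite disjoint union of sets $p\Omega_J$, because each minimal nonempty set in the algebra generated by finitely many principal ideals has this form. The functions $1_{pP}$ are linearly independent, as one sees by evaluating a relation at a minimal $p$ occurring in it. Their real span $V_P$ contains $1_B$ for all $B\in\Bc_P$, and
\begin{equation}\label{eq:inclexcl}
1_{\Omega_J}=\prod_{q\in J}(1-1_{qP})=\sum_{K\subset J}(-1)^{|K|}1_{(\vee K)P}.
\end{equation}
By a \emph{measure} we mean a linear map $\nu$ from $V_P$ to a real vector space, and we write $\nu(B)$ for $\nu(1_B)$. Thus measures are finitely additive, they need not be positive, and their values on the sets $pP$ can be prescribed freely.

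A \emph{cell} is a set $p\Omega_K$ with $p\in P$ and $K\subset P_a$ finite, possibly empty. As in \cite{GLL}, $\A_{P_a}$ denotes the collection of finite disjoint unions of cells. Splitting along $sP$ gives, for $s\le q_1$,
\begin{equation}\label{eq:split}
\Omega_{(q_1,q_2,\dots,q_n)}=\Omega_{(s,q_2,\dots,q_n)}\ \sqcup\ s\,\Omega_{(\partial_sq_1,\partial_sq_2,\dots,\partial_sq_n)}.
\end{equation}

\begin{lem}[cf. {\cite[Lemmas 5.3 and 5.4]{GLL}}]\label{lem:sets}
\leavevmode
\begin{enumerate}
\item[(i)] For every $p\in P$, the sets $pP$ and $P\setminus pP$ belong to $\A_{P_a}$.
\item[(ii)] Suppose that $P_a\subset G\subset P$ and that $\partial_sG\subset G\cup\{\infty\}$ for all $s\in P_a$. Then each member of $\Bc_P$ is a finite disjoint union of sets $p\Omega_J$ with $J\subset G$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $pP=p\Omega_\emptyset$. If $p=s_1\cdots s_k$ with $s_i\in P_a$, then $P\setminus pP=\bigsqcup_i s_1\cdots s_{i-1}\Omega_{\{s_i\}}$.

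For (ii) it suffices to decompose $\Omega_{(q_1,\dots,q_n)}$. We use induction on the number of entries outside $G\cup\{\infty\}$, and then on the number of atoms in a factorisation of one such entry, say $q_1$. If $q_1=e$, the set is empty. Otherwise apply \eqref{eq:split} with $s$ the first atom of the factorisation. The first new list has fewer entries outside $G\cup\{\infty\}$. The second has no additional ones, and its first entry has a shorter factorisation.
\end{proof}

\section{Product systems and induced traces}\label{sec:prodsyst}

\subsection{The positivity condition}
Product systems $X=(X_p)_{p\in P}$ are always compactly aligned and have essential fibres; see \cite{F02} and \cite[Section 3]{GLL}. The dynamics on $\NT(X)$ multiplies the image of $X_p$ by $N(p)^{it}$.

A finite positive trace $\tau$ on $A=X_e$ induces a strictly lower semicontinuous trace $\Tr^p_\tau$ on the adjointable operators on $X_p$, with $\Tr_\tau^p(\theta_{\xi,\xi})=\tau(\langle\xi,\xi\rangle)$. Let $F_p\tau$ be its composition with the left action of $A$. The map $F_p$ is additive and positively homogeneous, hence order preserving, and $F_{pq}\tau=F_p(F_q\tau)$ whenever $F_q\tau$ is finite \cite[Theorem 1.1 and Proposition 1.2]{LN04}. We put
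\[
T_p=N(p)^{-\beta}F_p.
\]

\begin{thm}[{\cite[Theorems 2.1 and 5.1]{ALN18}, \cite[Theorems 3.3 and 3.5]{GLL}}]\label{thm:KMS}
Suppose that $P$ is cancellative. A tracial state of $A$ is the restriction of a $\KMS_\beta$-state of $\NT(X)$ if and only if it satisfies \eqref{eq:full}. It is then the restriction of exactly one gauge-invariant $\KMS_\beta$-state.
\end{thm}

\begin{lem}\label{lem:mu}
Suppose that $T_s\tau\le\tau$ for all $s\in P_a$, as is the case under \eqref{eq:atomic}. Then $T_{pq}\tau\le T_p\tau\le\tau$ for all $p,q\in P$. The measure defined by $\mu_\tau(pP)=T_p\tau$ has the following properties.
\begin{enumerate}
\item[(i)] The sum in \eqref{eq:full} is $\mu_\tau(\Omega_J)(a)$.
\item[(ii)] If $B\in\Bc_P$ and $\mu_\tau(B)\geq0$, then $\mu_\tau(pB)\geq0$ for all $p\in P$.
\end{enumerate}
In particular, \eqref{eq:atomic} says that $\mu_\tau$ is positive on cells, and \eqref{eq:full} says that it is positive on $\Bc_P$.
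\end{lem}

\begin{proof}
If $T_q\tau\le\tau$, then $T_{pq}\tau=T_pT_q\tau\le T_p\tau$. The first claim follows by induction on the number of atoms, and (i) is \eqref{eq:inclexcl}. For (ii), write $1_B=\sum_qc_q1_{qP}$, so that $1_{pB}=\sum_qc_q1_{pqP}$. Now apply $T_p$ to the inequality $\sum_{c_q<0}|c_q|T_q\tau\le\sum_{c_q>0}c_qT_q\tau$.
\end{proof}

\subsection{Product systems from actions on sets}
The next construction is a variant of the product system of a $P$-graph. The projections in it allow us to make any weight on the vertices summable.

\begin{prop}\label{prop:construction}
Let $Q$ be a countable set, and let $P$ act on the right of $Q\sqcup\{0\}$, fixing $0$. Let $U$ be a simple unital $C^*$-algebra with a tracial state $\tr$, and let $(z_q)_{q\in Q}$ be nonzero projections in $U$. There is a product system $X$ over $P$ with $X_e=A=\bigoplus_{q\in Q}z_qUz_q$ that has the following property. If $c:Q\to[0,\infty)$ satisfies $\sum_qc(q)\tr(z_q)<\infty$, and $c(0):=0$, then the trace $\tau(a)=\sum_qc(q)\tr(a_q)$ satisfies
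\begin{equation}\label{eq:induced}
(F_p\tau)(a)=\sum_{q\in Q}c(q\cdot p)\tr(a_q),\qquad a\in A_+.
\end{equation}
\end{prop}

\begin{proof}
Put $z_0=0$. View $z_qUz_{q\cdot p}$ as a right Hilbert $A$-module whose inner product $\xi^*\eta$ takes values in the summand of $A$ indexed by $q\cdot p$. Let $X_p$ be the Hilbert module direct sum of these modules over $q\in Q$. Define
\[
(a\xi)_q=a_q\xi_q,\qquad(\xi\eta)_q=\xi_q\eta_{q\cdot p}\qquad(a\in A,\ \xi\in X_p,\ \eta\in X_r).
\]
Then $X_e=A$, the fibres are essential, and the multiplication is associative. The map $X_p\otimes_AX_r\to X_{pr}$ preserves inner products. It is onto because, by simplicity, $Uz_{q\cdot p}U$ spans $U$ whenever $q\cdot p\ne0$.

Let $a\in(z_qUz_q)_+$. If $q\cdot p=0$, then $a$ acts as zero on $X_p$. Otherwise simplicity gives finitely many $\xi_i\in z_qUz_{q\cdot p}$ with $a=\sum_i\xi_i\xi_i^*$, and $a$ acts as $\sum_i\theta_{\xi_i,\xi_i}$. So $A$ acts by compact operators on every fibre, which implies compact alignment, as in \cite[Proposition 5.8]{F02}. Moreover,
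\[
(F_p\tau)(a)=\sum_i\tau(\langle\xi_i,\xi_i\rangle)=c(q\cdot p)\sum_i\tr(\xi_i^*\xi_i)=c(q\cdot p)\tr(a).
\]
Lower semicontinuity gives \eqref{eq:induced} for all $a\in A_+$.
\end{proof}

\section{Characterisation of reduction to atoms}\label{sec:general}

\subsection{The tree of a list}
We recall the tree from \cite[Section 4]{GLL}. A list $\lambda=(\lambda(1),\dots,\lambda(n))$ in $P\cup\{\infty\}$ is a \emph{leaf} if some entry is $e$, or if all entries lie in $P_a\cup\{\infty\}$. For a leaf, $\Omega_\lambda$ is empty or a cell. If $\lambda$ is not a leaf, take the first $i$ with $\lambda(i)\notin P_a\cup\{\infty\}$ and an atom $s\le\lambda(i)$. Let $\lambda_1$ be $\lambda$ with the $i$th entry replaced by $s$, and let $\lambda_2(j)=\partial_s\lambda(j)$ for all $j$. Iterating gives a binary tree of lists $\lambda_\omega$, indexed by words $\omega$ in $\{1,2\}$. Nothing below depends on how the atoms are chosen.

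We attach to each node an element $g_\omega\in P$, by setting $g_\emptyset=e$, $g_{\omega1}=g_\omega$ and $g_{\omega2}=g_\omega s$, where $s$ is the atom chosen at $\omega$.

\begin{lem}\label{lem:tree}
Let $\lambda$ be a list with $n$ entries.
\begin{enumerate}
\item[(i)] No branch has more than $n$ consecutive $1$'s.
\item[(ii)] If the branching is stopped so as to leave a finite tree, then $\Omega_\lambda=\bigsqcup_\omega g_\omega\Omega_{\lambda_\omega}$, where $\omega$ runs over the terminal nodes.
\item[(iii)] If a nonempty hereditary $\vee$-closed set $F$ contains the finite entries of $\lambda$, then it contains every $g_\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Each step of type $1$ lowers the number of entries outside $P_a\cup\{\infty\}$, which gives (i). Part (ii) follows from \eqref{eq:split}. For (iii) we show inductively that $g_\omega$ and all finite elements $g_\omega\lambda_\omega(j)$ lie in $F$. If they do, then $g_\omega s\in F$, because $g_\omega s\le g_\omega\lambda_\omega(i)$. This settles the node $\omega1$. For $\omega2$, use $g_{\omega2}\lambda_{\omega2}(j)=g_\omega s\vee g_\omega\lambda_\omega(j)$.
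\end{proof}

\begin{prop}\label{prop:locfin}
Each of the following conditions implies the next.
\begin{enumerate}
\item[(a)] Every finite subset of $P$ lies in a finite hereditary $\vee$-closed set.
\item[(b)] The tree of every list is finite.
\item[(c)] $\A_{P_a}$ is an algebra of sets.
\item[(d)] Reduction of positivity to atoms holds for $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Along a branch, $g_\omega$ increases strictly at each step of type $2$. Under (a), parts (i) and (iii) of Lemma~\ref{lem:tree} therefore bound the depth of the tree. Under (b), Lemma~\ref{lem:tree}(ii) puts every $\Omega_J$ in $\A_{P_a}$, so $\A_{P_a}=\Bc_P$. Under (c) we again have $\A_{P_a}=\Bc_P$, since $\A_{P_a}$ contains each $pP$, and (d) follows from Lemma~\ref{lem:mu}.
\end{proof}

That (b) and (c) imply (d) is the content of \cite[Theorems 4.8 and 7.1]{GLL}.

\subsection{A necessary and sufficient condition}
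Condition (c) says that each $1_{\Omega_J}$ is a sum of characteristic functions of cells. Reduction is equivalent to an approximate form of this.

\begin{thm}\label{thm:general}
Let $P$ be a Noetherian right LCM monoid. Fix a homomorphism $N:P\to(0,\infty)$ and $\beta\in\R$. The following are equivalent.
\begin{enumerate}
\item Reduction of positivity to atoms holds for $P$.
\item For the given $N$ and $\beta$, \eqref{eq:atomic} implies \eqref{eq:full} for all $X$ and $\tau$.
\item Every real measure that is nonnegative on cells is nonnegative on all the sets $\Omega_J$.
\item For every finite $J\subset P$ and every $\varepsilon>0$, the function $1_{\Omega_J}+\varepsilon$ is a finite linear combination, with nonnegative coefficients, of characteristic functions of cells.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2).

Assume (2), and let $\nu\neq0$ be nonnegative on cells. Lemma~\ref{lem:sets}(i) gives $0\le\nu(qP)\le\nu(P)$ for all $q$, so $\nu(P)>0$. Apply Proposition~\ref{prop:construction} with $Q=P$ under right multiplication, with $U$ the CAR algebra, and with $c(q)=N(q)^\beta\nu(qP)$. Since $U$ has nonzero projections of arbitrarily small trace, we can choose the $z_q$ so that $\tau$ is finite. After rescaling $\nu$, it is a state. By \eqref{eq:induced},
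\[
(T_p\tau)(a)=\sum_{q\in P}N(q)^\beta\nu(qpP)\tr(a_q).
\]
The same lemma gives $\nu(qpP)\le\nu(qP)$, so $T_p\tau\le\tau$. By linearity,
\[
\mu_\tau(B)(a)=\sum_{q\in P}N(q)^\beta\nu(qB)\tr(a_q),\qquad B\in\Bc_P.
\]
Translates of cells are cells, so $\tau$ satisfies \eqref{eq:atomic}, and hence \eqref{eq:full}. Taking $B=\Omega_J$ and $a=z_e$ gives $\nu(\Omega_J)\geq0$. This proves (3).

Assume (3), and let $\mathcal C\subset V_P$ be the convex cone generated by the characteristic functions of cells. It contains $1$, $1_{pP}$ and $1-1_{pP}$ by Lemma~\ref{lem:sets}(i), and its elements are nonnegative functions. Hence
\[
\kappa(v)=\inf\{t\in\R: t-v\in\mathcal C\}
\]
is a real-valued sublinear functional on $V_P$. Given $J$, the Hahn--Banach theorem provides a linear $\nu\le\kappa$ that agrees with $\kappa$ at $-1_{\Omega_J}$. For $v\in\mathcal C$ we have $\nu(-v)\le\kappa(-v)\le0$, so $\nu$ is nonnegative on cells. By (3), $\kappa(-1_{\Omega_J})=-\nu(\Omega_J)\le0$, which gives (4).

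Finally, if (4) holds and $\tau$ satisfies \eqref{eq:atomic}, then $\mu_\tau(\Omega_J)+\varepsilon\tau\geq0$ for all $\varepsilon>0$ by Lemma~\ref{lem:mu}. This gives (1).
\end{proof}

\begin{rem}\label{rem:units}
If $P$ has nontrivial invertible elements, $\vee K$ is defined only up to such an element. The sums \eqref{eq:full} and \eqref{eq:atomic} are unambiguous for traces with $T_u\tau=\tau$ for all invertible $u$. For these traces Theorem~\ref{thm:general} holds with the same proof, since the trace constructed there has this property.
\end{rem}

\begin{exmp}\label{ex:strict}
We show that reduction holds for
\[
P=\langle a,b,c,d,t\mid ac=t^2a,\ bd=t^3a\rangle^+,
\]
although conditions (b) and (c) of Proposition~\ref{prop:locfin} fail.

The relations preserve the weight that gives $a,b,t,c,d$ the values $1,1,1,2,3$. So $P$ is Noetherian, and its atoms are the five generators. Write the relations as $x\theta(x,y)=y\theta(y,x)$, and let $\theta^*$ be the partial extension of $\theta$ to words obtained by applying the rules \eqref{eq:partial} recursively. We use the following criterion for such presentations \cite[Proposition II.4.16]{Garside-book}. Suppose that, for all pairwise distinct generators $x,y,z$, the words $\theta^*(\theta(x,y),\theta(x,z))$ and $\theta^*(\theta(y,x),\theta(y,z))$ are either both undefined or represent the same element. Then $P$ is a right LCM monoid and $\theta^*$ computes $\partial$, with $\infty$ corresponding to undefined values.

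Here all these words are undefined. The only candidates are $\theta^*(ta,t^2a)$ and $\theta^*(t^2a,ta)$. They reduce to $\theta^*(a,ta)$ and $\theta^*(ta,a)$, and the computation of each of these calls the other. Thus $P$ is a right LCM monoid, $a\vee t=t^2a$, $b\vee t=t^3a$, no other two generators have an upper bound, and $a\vee ta=\infty$.

Put $B=\Omega_{\{a,ta\}}$. It contains all powers of $t$. If $B$ were a finite union of cells, one of them would contain infinitely many powers of $t$, and so would be $t^j\Omega_K$ with $t\notin K$. This cell contains $t^{j+1}a$, which has the form $ac^i$ or $tac^i$ and is not in $B$. So (c) fails, and hence so does (b).

The set $G=\{e,a,b,c,d,t,ta,t^2a,t^3a\}$ is $\vee$-closed and satisfies the hypothesis of Lemma~\ref{lem:sets}(ii). Partition $P$ according to the largest left divisor in $G$. The parts are
\[
\Omega_{P_a},\quad a\Omega_{\{c\}},\quad b\Omega_{\{d\}},\quad cP,\quad dP,\quad tB,\quad ta\Omega_{\{c\}},\quad t^2aP,\quad t^3aP,
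\]
and every $\Omega_J$ with $J\subset G$ is a union of parts. Hence every member of $\Bc_P$ is a finite disjoint union of cells and translates of $B$. If a measure $\nu$ is nonnegative on cells, so are its translates $\nu(p\,\cdot)$. To verify Theorem~\ref{thm:general}(3) it is therefore enough to prove $\nu(B)\geq0$ for every such $\nu$.

Put $x_k=\nu(t^kaP)\geq0$. The cell $t^ka\Omega_{\{c\}}$ gives $x_k\geq x_{k+2}$, so $x_{k+3}-x_{k+1}\to0$. The cells $t^k\Omega_{\{a,b\}}$ and $t^kb\Omega_{\{d\}}$ give $\nu(t^kP)\geq x_k+x_{k+3}$. Finally $B=\Omega_{\{a,t\}}\sqcup tB$ by \eqref{eq:split}. Thus
\[
\nu(B)\geq\nu(t^kB)=\nu(t^kP)-x_k-x_{k+1}\geq x_{k+3}-x_{k+1}\longrightarrow0 .
\]
\end{exmp}

\section{Reduction to generators for Artin monoids}\label{sec:artin}

From now on $P$ is an Artin monoid with generating set $S$.

\subsection{Monoids of type FC}

\begin{lem}[cf. {\cite[Section 7]{Deh17}}]\label{lem:support}
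Suppose that $x\vee y<\infty$, that $a\in\supp x\setminus\supp y$ and that $b\in\supp y\setminus\supp x$. Then $m_{ab}<\infty$.
\end{lem}

\begin{proof}
We use induction on $\ell(x\vee y)$. Suppose that $x=sx'$ for a generator $s\neq a$, and put $y'=\partial_sy$. Then $s\neq b$, and $\supp(sy')=\{s\}\cup\supp y$ by (A1). So $x'$ and $y'$ satisfy the hypotheses, and $x\vee y=s(x'\vee y')$. The induction hypothesis applies. The same argument works if $y$ begins with a generator other than $b$. In the remaining case $a\le x$ and $b\le y$, so $a\vee b<\infty$.
\end{proof}

\begin{prop}\label{prop:FCfinite}
If $P$ is of type FC, then every finite subset of $P$ lies in a finite hereditary $\vee$-closed set.
\end{prop}

\begin{proof}
By (A1) we may assume that $S$ is finite. Let $\Sigma$ be the union of the $W_I$ over the spherical sets $I$. The set $\Sigma^h$ of products of $h$ elements of $\Sigma$ is finite and contains all elements of length at most $h$. We show that it is hereditary and $\vee$-closed.

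Let $x,y\in\Sigma$ with $x\vee y<\infty$, and put $I=\supp x\cup\supp y$. Both supports are spherical, so Lemma~\ref{lem:support} shows that $m_{st}<\infty$ for all $s,t\in I$. Since $P$ is of type FC, $I$ is spherical. Thus $x,y\le\Delta_I$, and both $x\vee y$ and $\partial_xy$ lie in $W_I\subset\Sigma$.

As $S\subset\Sigma$, the first formula in \eqref{eq:partial} now gives $\partial_p\Sigma\subset\Sigma\cup\{\infty\}$ for all $p\in P$. The second formula then gives
\begin{equation}\label{eq:Sigma}
\partial_p\Sigma^h\subset\Sigma^h\cup\{\infty\},\qquad p\in P.
\end{equation}
Since $\partial_p(pq)=q$, the set $\Sigma^h$ is closed under right divisors. It is invariant under reversal, so it is also hereditary.

We prove that $\Sigma^h$ is $\vee$-closed by induction on $h$, the case $h=1$ being done. Let $x=x_1x'$ and $y=y_1y'$ have an upper bound, where $x_1,y_1\in\Sigma$ and $x',y'\in\Sigma^{h-1}$. Then $z=x_1\vee y_1\in\Sigma$ and $x\vee y=z(\partial_zx\vee\partial_zy)$. Writing $z=x_1u$, we get $\partial_zx=\partial_ux'\in\Sigma^{h-1}$ from \eqref{eq:Sigma}. Likewise $\partial_zy\in\Sigma^{h-1}$. Hence $x\vee y\in\Sigma^h$.
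\end{proof}

\subsection{Monoids not of type FC}
Suppose that $P$ is not of type FC. Inside a finite nonspherical set with no infinite exponent, choose a minimal nonspherical subset $I$. Then $|I|\geq3$, and every proper subset of $I$ is spherical. For $w\in W_I\setminus\{e\}$ consider the hereditary set
\[
C(w)=\{p\in P: wp\in W_I\}
\]
and the real measure defined by $\nu_w(pP)=1_{C(w)}(p)$. The generators in $C(w)$ always have an upper bound in $C(w)$, whereas longer elements need not have any upper bound. This is the source of the counterexample.

\begin{lem}\label{lem:cones}
For every $w\in W_I\setminus\{e\}$ and every finite $J\subset S$ we have $\nu_w(\Omega_J)\in\{0,1\}$. There are $w\in W_I\setminus\{e\}$ and $x,y\in P$ with $\nu_w(\Omega_{\{x,y\}})=-1$.
\end{lem}

\begin{proof}
Let $L=I\setminus R(w)$. Since $w\neq e$, this is a proper subset of $I$, and so it is spherical. If $K\subset L$, then $\Delta_K\in C(w)$ by (A4). Conversely, if $K\subset S$ and $\vee K\in C(w)$, then $K\subset C(w)\cap S=L$. Therefore
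\[
\nu_w(\Omega_J)=\sum_{K\subset J\cap L}(-1)^{|K|}\in\{0,1\}.
\]

Now take distinct $a,b\in I$ and let $w=\Delta_{I\setminus\{a,b\}}$. We have $w\neq e$ because $|I|\geq3$. Define $x$ and $y$ by $wx=\Delta_{I\setminus\{a\}}$ and $wy=\Delta_{I\setminus\{b\}}$, so that $x,y\in C(w)$. An upper bound of $wx$ and $wy$ would be an upper bound of $I$. Hence $x\vee y=\infty$ by (A2), and $\nu_w(\Omega_{\{x,y\}})=1-1-1$.
\end{proof}

\begin{prop}\label{prop:counter}
Suppose that $P$ is not of type FC, and let $N(p)=\exp\ell(p)$ and $\beta=\log2$. There are a product system over $P$, with finite-dimensional fibres and coefficient algebra $\C^d$, and a tracial state that satisfies \eqref{eq:atomic} but does not extend to a $\KMS_\beta$-state.
\end{prop}

\begin{proof}
The reduced words of a finitely generated Coxeter group are recognised by a finite automaton \cite{BH93}, \cite[Theorem 4.8.3]{BB}. The set $C(w)$ is determined by the state reached on reading a reduced word for $w$. So $Q=\{C(w):w\in W_I\setminus\{e\}\}$ is finite; put $d=|Q|$.

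The formula $C\cdot p=\{r\in P: pr\in C\}$ defines a right action of $P$ on $Q\sqcup\{\emptyset\}$. Indeed, $C(w)\cdot p$ equals $C(wp)$ if $p\in C(w)$, and is empty otherwise. Apply Proposition~\ref{prop:construction} with $0=\emptyset$, $U=\C$ and $c\equiv1/d$. Then $A=\C^Q$, and $(F_p\tau)(\delta_C)=d^{-1}1_C(p)$ for the minimal projections $\delta_C$.

Replace $X_p$ by $X_p\otimes(\C^2)^{\otimes\ell(p)}$, with multiplication given by concatenation in the second factor. This multiplies $F_p$ by $2^{\ell(p)}=N(p)^\beta$. For the new product system,
\[
\mu_\tau(B)(\delta_{C(w)})=d^{-1}\nu_w(B),\qquad B\in\Bc_P.
\]
By Lemma~\ref{lem:cones}, $\tau$ satisfies \eqref{eq:atomic} but not \eqref{eq:full}. Now apply Theorem~\ref{thm:KMS}.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:FC}
For an Artin monoid $P$ the following are equivalent.
\begin{enumerate}
\item $P$ is of type FC.
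\item The tree of every list is finite.
\item $\A_{P_a}$ is an algebra of sets.
\item Reduction of positivity to atoms holds for $P$.
\item Reduction of positivity to atoms holds for the product systems over $P$ whose coefficient algebra is finite-dimensional and commutative.
\end{enumerate}
If $P$ is of type FC, then restriction to $A$ is a bijection from the gauge-invariant $\KMS_\beta$-states of $\NT(X)$ onto the tracial states satisfying \eqref{eq:atomic}. If it is not, then for every $N$ and $\beta$ there are $X$ and $\tau$ satisfying \eqref{eq:atomic} such that $\tau$ has no $\KMS_\beta$ extension.
\end{thm}

\begin{proof}
Propositions~\ref{prop:FCfinite} and~\ref{prop:locfin} give (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4). Trivially (4) implies (5), and (5) implies (1) by Proposition~\ref{prop:counter}. The last two assertions follow from Theorems~\ref{thm:KMS} and~\ref{thm:general}.
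\end{proof}

The same dichotomy holds for dilations. For a unital contractive representation $\pi$ of $P$ on a Hilbert space, put
\[
Z(J)=\sum_{K\subset J}(-1)^{|K|}\pi(\vee K)\pi(\vee K)^*,\qquad\pi(\infty)=0.
\]
By \cite[Theorem 3.9]{BL18}, $\pi$ has a $*$-regular dilation if and only if $Z(J)\geq0$ for all finite $J\subset P$. Li showed that subsets of $S$ suffice in the right-angled and finite-type cases; see \cite[Section 5]{BL18}.

\begin{corollary}\label{cor:dilation}
An Artin monoid is of type FC if and only if every unital contractive representation with $Z(J)\geq0$ for all finite $J\subset S$ has a $*$-regular dilation.
\end{corollary}

\begin{proof}
The measure $\mu(pP)=\pi(p)\pi(p)^*$ satisfies $\mu(p\Omega_J)=\pi(p)Z(J)\pi(p)^*$. In type FC we have $\A_{P_a}=\Bc_P$, so positivity on cells gives $Z(J)\geq0$ for all $J$.

Otherwise take $I$ as above. Define $\pi$ on $\ell^2(W_I\setminus\{e\})$ by $\pi(p)^*\delta_w=\delta_{wp}$ if $p\in C(w)$, and $\pi(p)^*\delta_w=0$ if not. By right cancellation this is a representation by partial isometries, and $Z(J)\delta_w=\nu_w(\Omega_J)\delta_w$. Lemma~\ref{lem:cones} completes the proof.
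\end{proof}

\section{Reduction under a growth condition}\label{sec:growth}

Outside type FC some trees are infinite, but those that matter stay inside the Coxeter group. This lets us estimate the error made by truncating them.

\begin{thm}\label{thm:growth}
Let $X$ be a product system over a finitely generated Artin monoid, and let $\tau$ be a tracial state satisfying \eqref{eq:atomic}. Suppose that
\begin{equation}\label{eq:growth}
\liminf_{k\to\infty}\ \sum_{w\in W,\ \ell(w)=k}\|T_w\tau\|=0.
\end{equation}
Then $\tau$ satisfies \eqref{eq:full}, and so extends to a $\KMS_\beta$-state.
\end{thm}

\begin{proof}
By (A3), $W$ satisfies the hypothesis of Lemma~\ref{lem:sets}(ii). By Lemma~\ref{lem:mu} it is then enough to prove $\mu_\tau(\Omega_\lambda)\geq0$ for each list $\lambda$ in $W$. Let $n$ be the number of its entries. Fix $k\geq1$, and stop the branching at leaves and at nodes with $\ell(g_\omega)=k$. The resulting tree is finite by Lemma~\ref{lem:tree}(i), so $\Omega_\lambda$ is the disjoint union of the sets $g_\omega\Omega_{\lambda_\omega}$ over its terminal nodes.

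The leaves contribute positive traces to $\mu_\tau(\Omega_\lambda)$. At any other terminal node, $g_\omega$ has length $k$, and it lies in $W$ by Lemma~\ref{lem:tree}(iii). Since $e$ is not an entry of $\lambda_\omega$, we have $g_\omega\in g_\omega\Omega_{\lambda_\omega}$. These elements $g_\omega$ are therefore pairwise distinct. Also, $\mu_\tau(g_\omega\Omega_{\lambda_\omega})$ is a signed sum of at most $2^n$ traces of the form $T_{g_\omega p}\tau\le T_{g_\omega}\tau$. Hence
\[
\mu_\tau(\Omega_\lambda)(a)\geq-2^n\|a\|\sum_{w\in W,\ \ell(w)=k}\|T_w\tau\|,\qquad a\in A_+,
\]
and \eqref{eq:growth} gives the result.
\end{proof}

Condition \eqref{eq:growth} is automatic in finite type. In general it is sufficient but not necessary for a KMS extension: it fails for the free monoid on two generators when $T_s\tau=\tau$ and $T_t\tau=0$.

\section{Semigroup $C^*$-algebras and KMS-gaps}\label{sec:gaps}

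We now take $X_p=\C$ for all $p$, so that $\NT(X)=C^*(P)$. For a homomorphism $f:P\to(0,\infty)$ put $f(\infty)=0$, and let $\mu_f$ be the measure with $\mu_f(pP)=f(p)$. By Theorem~\ref{thm:KMS}, there is a $\KMS_\beta$-state if and only if $\mu_f\geq0$ on $\Bc_P$ for $f=N^{-\beta}$. For finite $I\subset S$ and $r>0$ define
\[
h_I(f)=\mu_f(\Omega_I)=\sum_{\substack{K\subset I\\ K\text{ spherical}}}(-1)^{|K|}f(\Delta_K),\qquad
\zeta_I(f)=\sum_{p\in P_I}f(p),\qquad f_r(p)=r^{\ell(p)}f(p).
\]
Both $h_I$ and $\zeta_I$ are products of the corresponding quantities for the connected components of $I$. By (A1), positivity of $\mu_f$ passes to the restriction of $f$ to any $P_I$.

Suppose that $S$ is finite. If $\zeta_S(f)<\infty$, then
\begin{equation}\label{eq:gibbs}
\mu_f(B)=\zeta_S(f)^{-1}\sum_{p\in B}f(p),\qquad B\in\Bc_P,
\end{equation}
because the two sides agree on the sets $pP$. In particular $h_S(f)=1/\zeta_S(f)$. We also use the partition of $P$ into the cells
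\begin{equation}\label{eq:Ew}
E_w=\{x\in P:\alpha(x)=w\}=w\,\Omega_{S\setminus R(w)},\qquad w\in W,
\end{equation}
for which $\mu_f(E_w)=f(w)h_{S\setminus R(w)}(f)$.

\subsection{Reduction to generators}

\begin{lem}[cf. \cite{AGJM}]\label{lem:irreducible}
Suppose that $S$ is finite and connected, that $f(s)<1$ for all $s\in S$, and that $\mu_f\geq0$. Then
\begin{enumerate}
\item[(i)] $h_I(f)>0$ for every proper subset $I$ of $S$;
\item[(ii)] $\zeta_S(f_r)<\infty$ for all $r\in(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i) by induction on $n=|S|$. It is clear for $n\le2$, so let $n\geq3$. If $|I|\le n-2$, each component of $I$ is properly contained in a connected proper subset of $S$. So $h_I(f)>0$ by induction.

It remains to treat the sets $B_s=\Omega_{S\setminus\{s\}}$. If $w\in W$, and $s$ is the only generator with $s\le w$, then $E_w\subset B_s$. For adjacent $s,t$ this applies to $w=st$, which has $R(w)=\{t\}$. It gives $\mu_f(B_s)\geq f(st)\mu_f(B_t)$. By connectedness it is enough to find one $B_s$ of positive measure.

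Choose a generator $s$ adjacent to two distinct generators $a$ and $b$. If $m_{ab}=\infty$, then $B_a\cup B_b=\Omega_{S\setminus\{a,b\}}$, which has positive measure. If $m_{ab}<\infty$, let $w=s\Delta_{\{a,b\}}$. By (A4), $w\in W$ and $R(w)\supset\{a,b\}$, so $\mu_f(E_w)>0$. Suppose that $u\le w$ for a generator $u\neq s$. Then $\partial_su=\langle us\rangle^{m_{su}-1}\le\Delta_{\{a,b\}}$, so $u\in\{a,b\}$. But then $m_{su}\geq3$ and $s$ occurs in $\partial_su$, which is impossible. Hence $E_w\subset B_s$, and (i) follows.

For (ii), let $\delta>0$ be the minimum of the numbers in (i). Each $p\neq e$ has a unique normal form $p=w_1\cdots w_k$ with $w_i=\alpha(w_i\cdots w_k)\neq e$, and $k\le\ell(p)$. By (A3), every element of $w_1\cdots w_{k-1}E_{w_k}$ has a normal form beginning with $w_1,\dots,w_k$. For fixed $k$ these sets are thus pairwise disjoint, and the one attached to $p$ has measure at least $\delta f(p)$. So the sum of $f(p)$ over the elements with $k$ factors is at most $\delta^{-1}$. Therefore $\zeta_S(f_r)\le1+\delta^{-1}\sum_{k\geq1}r^k$.
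\end{proof}

\begin{prop}\label{prop:scalar}
Suppose that $S$ is finite and that $f(s)<1$ for all $s\in S$. The following are equivalent.
\begin{enumerate}
\item[(a)] $h_I(f)\geq0$ for all $I\subset S$.
\item[(b)] $\mu_f\geq0$.
\item[(c)] $\zeta_S(f_r)<\infty$ for all $r\in(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma~\ref{lem:irreducible}(ii), applied to each component, shows that (b) implies (c). Under (c) we have $\mu_{f_r}\geq0$ by \eqref{eq:gibbs}, and (b) follows on letting $r\uparrow1$. Trivially (b) implies (a).

We prove that (a) implies (b) by induction on $n=|S|$. If $P$ is free, Theorem~\ref{thm:FC} applies. If $S$ is disconnected, then (c) holds for each component by induction, and hence for $S$. So assume that $S$ is connected and that $m_{ab}<\infty$ for some $a\neq b$.

By induction, (b) and (c) hold for each $P_I$ with $I\ne S$. For such $I$, the function $r\mapsto h_I(f_r)=1/\zeta_I(f_r)$ is positive and nonincreasing on $(0,1)$. If $|I|\le n-2$, then $h_I(f)>0$, by Lemma~\ref{lem:irreducible}(i) applied to the connected proper subsets of $S$. Thus there is $\delta>0$ such that, for $0<r<1$,
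\begin{equation}\label{eq:lower}
h_I(f_r)>0\quad\text{if }|I|\le n-1,\qquad h_I(f_r)\geq\delta\quad\text{if }|I|\le n-2.
\end{equation}

Let $\gamma_k$ be the sum of $f(w)$ over the elements $w\in W$ of length $k$, and let $\rho>0$ be the radius of convergence of $\sum_k\gamma_kr^k$. We claim that $\rho>1$. For small $r$ we have $\zeta_S(f_r)<\infty$, so \eqref{eq:gibbs} and \eqref{eq:Ew} give
\begin{equation}\label{eq:identity}
\sum_{w\in W\setminus\{e\}}f_r(w)\,h_{S\setminus R(w)}(f_r)=1-h_S(f_r).
\end{equation}
Grouping the terms according to $R(w)$ shows that the left side is analytic for $|r|<\rho$. The right side is a polynomial in $r$. So \eqref{eq:identity} holds for all $0<r<\rho$.

Suppose that $\rho\le1$, and let $0<r<\rho$. By \eqref{eq:lower}, every term on the left of \eqref{eq:identity} is positive. Put $D=\{u\in W:a,b\notin R(u)\}$, and keep only the terms $w=u\Delta_{\{a,b\}}$ with $u\in D$. By (A4) and \eqref{eq:lower},
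\[
\delta\,f_r(\Delta_{\{a,b\}})\sum_{u\in D}f_r(u)\le1-h_S(f_r).
\]
Hence $\sum_{u\in D}f_r(u)$ stays bounded as $r\uparrow\rho$. By (A4) again, so does
\[
\sum_k\gamma_kr^k=\sum_{u\in D}f_r(u)\sum_{v\in W_{\{a,b\}}}f_r(v).
\]
On the other hand $\gamma_{k+l}\le\gamma_k\gamma_l$, so Fekete's lemma gives $\gamma_k\geq\rho^{-k}$ for all $k$. The series is therefore unbounded as $r\uparrow\rho$. This contradiction proves the claim.

It follows that $\gamma_k\to0$. Theorem~\ref{thm:growth}, with $N=1/f$ and $\beta=1$, now gives (b).
\end{proof}

\begin{thm}\label{thm:scalar}
Let $P$ be any Artin monoid, let $N:P\to(0,\infty)$ be a homomorphism and let $\beta\in\R$. Then $C^*(P)$ has a $\KMS_\beta$-state if and only if
\begin{enumerate}
\item[(i)] $h_I(N^{-\beta})\geq0$ for every finite $I\subset S$, and
\item[(ii)] every finite subset of $S_0=\{s\in S:N(s)^\beta=1\}$ is spherical.
\end{enumerate}
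In particular, if $\beta\neq0$ and $N(s)\neq1$ for all $s\in S$, then \eqref{eq:atomic} is equivalent to the existence of a $\KMS_\beta$-state.
\end{thm}

\begin{proof}
Put $f=N^{-\beta}$. If $\mu_f\geq0$, then (i) holds. Moreover, for finite $I\subset S_0$, each $sP$ with $s\in I$ has full measure. So $\bigcap_{s\in I}sP\neq\emptyset$, and (ii) holds by (A2).

Conversely, assume (i) and (ii). Each inequality $\mu_f(\Omega_J)\geq0$ involves finitely many generators, so we may assume that $S$ is finite. From $h_{\{s\}}(f)\geq0$ we get $f\le1$. If $s\in S_0$ and $t$ is adjacent to $s$, then $s\vee t$ is infinite or is a multiple of $tst$. Hence
\[
0\le h_{\{s,t\}}(f)=f(s\vee t)-f(t)\le f(t)^2-f(t),
\]
and $t\in S_0$. Thus $P=P_{S_0}\times P_{S_1}$, where $S_1=S\setminus S_0$. Let $\psi$ be the projection onto $P_{S_1}$. By (ii) every finite subset of $P_{S_0}$ has an upper bound, and $f=1$ on $P_{S_0}$. So $f(\vee K)=f(\vee\psi(K))$ for all finite $K\subset P$. By \eqref{eq:inclexcl}, $\mu_f(\Omega_J)=\mu_f(\Omega_{\psi(J)})$, and this is nonnegative by Proposition~\ref{prop:scalar} applied to $P_{S_1}$.
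\end{proof}

\begin{exmp}\label{ex:affine}
Condition (ii) cannot be dropped. For the monoid of type $\widetilde A_2$, with three generators and all exponents $m_{st}$ for $s\neq t$ equal to $3$, take $\beta=0$. Then $h_I$ equals $1,0,0,1$ for $|I|=0,1,2,3$. So \eqref{eq:atomic} holds, but there is no $\KMS_0$-state because $S$ is not spherical.
\end{exmp}

\subsection{The inverse temperature space}
Following \cite[Section 6]{GLL}, we say that there is a \emph{KMS-gap} if the set of $\beta\in\R$ admitting a gauge-invariant $\KMS_\beta$-state is disconnected. The existence of KMS states at and above the critical value goes back to \cite{BLRS19} for quasi-lattice orders. The temperature space was determined for the braid monoids $B_3^+$ and $B_4^+$ in \cite[Corollary 6.3]{GLL}.

\begin{corollary}\label{cor:gaps}
Suppose that $S$ is finite and nonempty and that $N(s)>1$ for all $s\in S$. Let $\beta_c$ be the abscissa of convergence of $\sum_{p\in P}N(p)^{-\beta}$. The set of $\beta\in\R$ for which $C^*(P)$ has a $\KMS_\beta$-state is $\{0\}\cup[\beta_c,\infty)$ if $P$ is of finite type, and $[\beta_c,\infty)$ otherwise. There is a KMS-gap if and only if $P$ is of finite type and not abelian.
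\end{corollary}

\begin{proof}
For $\beta<0$ we have $h_{\{s\}}(N^{-\beta})<0$. By Theorem~\ref{thm:scalar}, there is a $\KMS_0$-state exactly in finite type, where $h_I(1)=0$ for all $I\neq\emptyset$. Let $\beta>0$. Since $\log N$ lies between two positive multiples of $\ell$, condition (c) of Proposition~\ref{prop:scalar} for $f=N^{-\beta}$ says that $\beta\geq\beta_c$. We have $\beta_c\geq0$ because $P$ is infinite. The set defined by \eqref{eq:full} is closed in $\beta$, so $\beta_c>0$ if $P$ is not of finite type. This proves the first assertion.

If $P$ is abelian, then $\beta_c=0$. If $3\le m_{st}<\infty$, then $\beta\mapsto h_{\{s,t\}}(N^{-\beta})$ vanishes at $0$ and has derivative $\log N(st)-\log N(s\vee t)<0$ there. So there is no $\KMS_\beta$-state for small $\beta>0$, and $\beta_c>0$.
\end{proof}

\end{document}
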